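# Charge peak and multi-soliton thresholds in the spectral function of Luther-Emery systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral function of the Luther-Emery model with spin gap $\Delta$ and velocities $v_\rho>v_\sigma$, keeping all multi-soliton contributions. The charge maximum does not follow the shifted dispersion $v_\rho q+\Delta$. We derive its large-momentum line shape at arbitrary temperature. It lies below $v_\rho q$ when the anomalous exponent $\alpha$ is less than 1, and above it when $\alpha>1$. With spin-rotation invariance it exists if and only if $\alpha<2$, and we locate it at zero temperature within narrow two-sided bounds. At zero temperature the spin edge is the only possible divergence.

---

In a one-dimensional metal an electron breaks up into charge and spin excitations which travel at different speeds. This is most directly seen in the spectral function

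$$\rho(q,\omega)=\rho_+(q,\omega)+\rho_+(-q,-\omega),\qquad \rho_+=\int\frac{dx\,dt}{2\pi}\,e^{i(\omega t-qx)}\langle\Psi(x,t)\Psi^\dagger(0,0)\rangle . \tag{1}$$

Here $\Psi$ is the right-moving field and $q$ is counted from $k_F$. Photoemission measures the second term, so the frequencies below may be read as binding energies. A Luttinger liquid has power-law singularities on both the spin and the charge dispersion [1].

Backscattering can open a spin gap $\Delta$ [2]. From an ansatz for the spin correlations, Voit [3] found that the spin singularity survives. For $v_\rho>v_\sigma$ he predicted that the charge singularity becomes a finite maximum at $v_\rho q+\Delta$, and he asked whether such structures persist at large $\alpha$. His ansatz has the form of the exact one-soliton term of a form-factor expansion [4–7]; Ref. [7] traces this form to Wiegmann. Essler and Tsvelik evaluated that term in closed form for $\alpha=0$ [7]. Orgad found the multi-soliton thresholds at the free-fermion point [5]. Temperatures $T\ll\Delta$ were treated in Refs. [5,8]. To our knowledge, the position and shape of the charge maximum have not been determined.

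In this Letter we determine them without truncating the number of solitons and without assuming $T\ll\Delta$. The reason this is possible is that a fast charge excitation runs outside the light cone of the spins. There the spin correlation function is a sum of positive terms.

The Hamiltonian is

$$H=\sum_{\nu=\rho,\sigma}\frac{v_\nu}{2\pi}\int dx\left[K_\nu\pi^2\Pi_\nu^2+K_\nu^{-1}(\partial_x\Phi_\nu)^2\right]+g\int dx\,\cos\sqrt8\,\Phi_\sigma . \tag{2}$$

We work in the continuum limit with $1/2\le K_\sigma\le1$. The spin spectrum then consists of solitons and antisolitons of mass $\Delta$. The free-fermion point is $K_\sigma=1/2$, and $K_\sigma=1$ denotes the spin-rotation invariant model. We set $v_\sigma=1$ and $v_\rho=u>1$, and define

$$\alpha=2\gamma=\tfrac14(K_\rho+K_\rho^{-1}-2),\qquad \gamma_\sigma=\tfrac18(K_\sigma+K_\sigma^{-1}-2)\le\tfrac1{16},$$

$$\eta=\tfrac12(1-\alpha),\qquad \kappa=\sqrt{u^2-1},\qquad X=\omega-uq,\qquad Y=\omega+uq .$$

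The sign $\propto$ hides positive constants only, and $C,c$ denote positive constants.

The correlation function in (1) factorizes as $g_\rho g_\sigma$. The charge part is [5]

$$g_\rho\propto\ell(t-x/u)^{\gamma+1/2}\,\ell(t+x/u)^{\gamma},\qquad \ell(t)=\frac{\pi T}{i\sinh\pi T(t-i0)} . \tag{3}$$

The spin part $g_\sigma$ is the two-point function of a soliton-creating operator of Lorentz spin $1/4$ [6]. In place of an ansatz, we take three standard properties of this field theory as our input.

(i) There is a Lehmann representation $g_\sigma=\int dS(k,E)\,e^{i(kx-Et)}$ with $dS\ge0$. In particular $g_\sigma(-x,-t)=g_\sigma(x,t)^*$.

(ii) At short spacelike or imaginary-time separation, $|g_\sigma|\simeq C|t-x|^{-1/2-\gamma_\sigma}|t+x|^{-\gamma_\sigma}$. At $K_\sigma=1$ the relative corrections vanish logarithmically [6,7]. We write $h=1/2+2\gamma_\sigma$ for the total exponent.

(iii) Euclidean invariance allows us to use $x$ as time and to quantize on a circle of length $1/T$, as in Refs. [9]. For $x>|\mathrm{Re}\,t|$ this gives

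$$g_\sigma(x,t)=e^{i\pi/4}\sum_n c_n\,e^{-E_nx+P_nt},\qquad c_n>0 . \tag{4}$$

The $c_n$ are squared matrix elements, and $E_n$, $P_n$ are excitation energies and momenta on the circle. The phase comes from rotating two operators of spin $1/4$ by $\pi/2$. Their exchange phase and the thermal boundary condition give $P_n\in2\pi T(\mathbb Z+\frac14)$. The series is a Fourier series in imaginary time, and it converges in the whole strip $|\mathrm{Re}\,t|<x$ because causality makes $g_\sigma$ analytic there. At $T=0$ the sum is an integral.

Every term in (4) has $E_n\ge|P_n|$. Otherwise the positive sum would grow exponentially along some spacelike ray, which the Schwarz inequality forbids for smeared operators. Hence $E_n\ge\pi T/2$, while $E_n\ge\Delta$ at $T=0$. For real $x,t$ and small $\epsilon>0$, properties (i)–(iii) give

$$|g_\sigma(x,t-i\epsilon)|\le g_\sigma(0,-i\epsilon)\le C\epsilon^{-h}, \tag{5}$$

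$$|g_\sigma(x,t-i\epsilon)|\le|g_\sigma(r,0)|\le Cr^{-h}e^{-cr}\qquad\text{if } r=|x|-|t|>0 . \tag{6}$$

Write $\ell(t)^b=\int d\Omega\,f_b(\Omega)e^{-i\Omega t}$. Then $f_b\propto e^{\Omega/2T}|\Gamma(b/2+i\Omega/2\pi T)|^2$ is positive. It reduces to $\Theta(\Omega)\Omega^{b-1}/\Gamma(b)$ at $T=0$, and $f_0$ is a delta function. The spectral function is the convolution

$$\rho_+\propto\int dS(k,E)\;f_\gamma\!\left(\tfrac{X-E+uk}{2}\right)f_{\gamma+1/2}\!\left(\tfrac{Y-E-uk}{2}\right). \tag{7}$$

We begin with $T=0$ and arbitrary $q$. Put $E=M\cosh\theta$ and $k=M\sinh\theta$. Boost covariance forces the Källén-Lehmann form $dS=\sqrt{M/2\pi}\,e^{\theta/2}d\theta\,dw(M)$ with $dw\ge0$. The $\theta$-integral is elementary:

$$g_\sigma=\int dw(M)\,\frac{e^{-M\sqrt{x^2-t^2}}}{\sqrt{i(t-x)}},\qquad \frac{dw}{dM}=Z\delta(M-\Delta)+\sum_{N=3,5,\dots}w_N(M), \tag{8}$$

with $t\to t-i0$ understood. The $N$-soliton weight $w_N$ starts at $N\Delta$, and the first term is the ansatz of Ref. [3]. For $K_\sigma=1$, property (ii) makes the total weight finite, and we normalize it to one. The formula proposed by Lukyanov and Zamolodchikov then gives $Z=0.9218$ [6,7]. We use this value only where indicated.

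We now evaluate (7) at fixed $M$ in the variable $z=Me^\theta$. Let $R_X=\sqrt{X^2+\kappa^2M^2}$, $R_Y=\sqrt{Y^2+\kappa^2M^2}$, and

$$z_1=\frac{R_X-X}{u-1},\quad z_1'=\frac{R_X+X}{u-1},\quad z_2=\frac{R_Y+Y}{u+1},\quad z_2'=\frac{R_Y-Y}{u+1}.$$

The two arguments in (7) factorize as $(u-1)(z-z_1)(z+z_1')/4z$ and $(u+1)(z_2-z)(z+z_2')/4z$. The measure is proportional to $dz/\sqrt z$. With $D=z_2-z_1$ and $z=z_1+\xi D$ we obtain

$$\rho_+\propto\int dw(M)\,\rho_M,\qquad \rho_M=\Theta(D)\,D^{\alpha-1/2}\left\langle z^{1-\alpha}(z+z_1')^{\gamma-1}(z+z_2')^{\gamma-1/2}\right\rangle . \tag{9}$$

The brackets denote the normalized average over $0\le\xi\le1$ with weight $\xi^{\gamma-1}(1-\xi)^{\gamma-1/2}$. For $\gamma=0$ they mean $\xi=0$.

All four roots are positive and analytic for real $q,\omega$, so the average is positive and analytic too. Moreover $\partial_\omega D>0$. The condition $D=0$ says that both arguments in (7) vanish together, which happens precisely at $\omega=\sqrt{q^2+M^2}$. With $s=\sqrt{\omega^2-q^2}$, therefore, $\rho_M$ is $\Theta(s-M)(s-M)^{\alpha-1/2}$ times a positive analytic function.

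To integrate over $M$ we use two properties of the sine-Gordon form factors $F_N$ for $K_\sigma>1/2$ [10]. They are analytic at real rapidities. Exchanging adjacent particles multiplies them by the unitary two-body $S$-matrix, which equals $-1$ at equal rapidities. The sum $\|F_N\|^2$ over soliton charges is thus symmetric, and each component of $F_N$ is divisible by $\prod_{i<j}(\theta_i-\theta_j)$.

Up to a power of $M$, the weight $w_N$ is the integral of $\|F_N\|^2\,\delta(M-\Delta\sum\cosh\theta_j)$ over the surface $\sum\sinh\theta_j=0$. On this surface the energy has compact level sets. Its only critical point is a nondegenerate minimum at $\theta_j=0$. In Morse coordinates, phase space supplies the power $(N-3)/2$ of $M-N\Delta$, and the zeros supply $N(N-1)/2$. So $w_N$ is $(M-N\Delta)^{(N^2-3)/2}$ times a function analytic for $M\ge N\Delta$. Rescaling the interval $N\Delta\le M\le s$ in (9) to unit length gives

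$$\rho_+=\sum_{N\ \mathrm{odd}}\Theta(s-N\Delta)\,(s-N\Delta)^{\alpha-1+N^2/2}\,A_N(q,\omega). \tag{10}$$

Each $A_N$ is analytic for $s\ge N\Delta$, and $A_1>0$. We have not excluded that a higher $A_N$ vanishes at threshold, which would make that onset still weaker. At $K_\sigma=1/2$ only particles of equal charge produce zeros. Then $w_N$ has Orgad's exponent $(N^2-5)/4$ [5], and the power in (10) becomes $\alpha+(N^2-3)/4$.

*The only singularities are thus the thresholds $\omega=\sqrt{q^2+N^2\Delta^2}$, and only the first can diverge.* This confirms the spin singularity of Ref. [3] to all orders.

Is there a maximum at $uq+\Delta$? Take $\alpha\le1/2$, $q\ge0$, $X>0$ and $D>0$. The logarithmic $\omega$-derivatives of $z_1,z_1',z_2,z_2'$ are $-A,A,B,-B$, where $A=1/R_X\ge B=1/R_Y$. Let $l_0,l_1,l_2,l_D$ be those of $z$, $z+z_1'$, $z+z_2'$ and $D$ at fixed $\xi$. Then $-A\le l_0\le B$, $l_D>B$, and

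$$l_1=l_0+(A-l_0)r_1,\qquad l_2=l_0-(B+l_0)r_2,\qquad r_j=\frac{z_j'}{z+z_j'} .$$

Since $z_2z_2'<z_1z_1'$ and $z_2>z_1$, we have $r_2<r_1$. It follows that

$$l_1\ge l_0,\qquad l_2\ge\min(l_0,-B),\qquad l_1+l_2\ge2l_0(1-r_1).$$

Also $l_1>0$, because $z+z_1'=2R_X/(u-1)+\xi D$ increases with $\omega$.

The logarithmic derivative $L$ of the integrand of $\rho_M$, including $D^{\alpha-1/2}$, is linear in $\alpha$. It therefore suffices to check the two endpoints. At $\alpha=0$ we have $2L=2(l_0-l_1)-l_2-l_D$. This is negative if $l_0\ge-B$, and otherwise it is at most $l_0-2l_1-l_D<0$. At $\alpha=1/2$ we have $4L=2l_0-3l_1-l_2\le2(l_0r_1-l_1)<0$.

*For $\alpha\le1/2$ and every $q\ge0$, each $\rho_M$ decreases strictly on its support for $\omega>uq$.* In this range the ansatz of Ref. [3] itself has no maximum on the shifted charge dispersion. Neither has the exact spectral function below the three-soliton threshold.

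To find the true maximum we go to large momentum, where it is well separated from the spin edge. We now allow any $T\ge0$ and $0\le\alpha<2$. The weak thresholds in (10) keep crossing the line $\omega=uq$ as $q$ grows. We smooth them by averaging along this line:

$$\bar\rho(Q,X)=\int dv\,\chi(v)\,\rho_+(vQ,\;uvQ+X). \tag{11}$$

Here $\chi$ is any smooth probability density supported in an arbitrarily small interval around $v=1$. No broadening in $X$ is introduced.

Set $\epsilon=1/uQ$ and $\hat\chi(y)=\int dv\,\chi(v)e^{ivy}$. In (1) we shift $t\to t-i\epsilon$, as (i) permits, and substitute $x=u(t-\epsilon y)$. This gives

$$\begin{aligned}\epsilon^{-\eta}\,\partial_X\bar\rho\;\propto{}&\int dy\,\hat\chi(y-i)\,[\epsilon\,\ell(\epsilon y-i\epsilon)]^{\gamma+1/2}\\ &\times\int dt\;i(t-i\epsilon)\,e^{iX(t-i\epsilon)}\,\ell(2t-\epsilon y-i\epsilon)^\gamma\,g_\sigma(ut-u\epsilon y,\,t-i\epsilon).\end{aligned} \tag{12}$$

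We have $|\ell(t)|\le C/|t|$ for $|\mathrm{Im}\,t|\le1/2T$, and $\hat\chi(y-i)$ decays faster than any power. Split the $t$-integral at $|t|=2u\epsilon(1+|y|)/(u-1)$. By (5), the inner part is at most $C\epsilon^{2-\gamma-h}(1+|y|)^2$. Its contribution vanishes as $\epsilon\to0$ because $\gamma+h<2$.

In the outer part, $|x|-|t|\ge(u-1)|t|/2$ and $|2t-\epsilon y|\ge|t|$. By (6), the $t$-integrand there is bounded by the integrable function $C|t|^{1-\gamma-h}e^{-c|t|}$. We may therefore take $\epsilon\to0$ under both integrals, uniformly for bounded $X$. The $y$-integral becomes the positive number $2\pi\int dv\,\chi(v)v^{\gamma-1/2}/\Gamma(\gamma+\frac12)$.

What remains is $\ell(2t)^\gamma g_\sigma(ut,t)$. Changing the sign of $t$ conjugates it. For $t>0$, Eq. (4) shows that it equals $e^{i\pi\eta/2}W(t)$, where

$$W(t)=\left(\frac{\pi T}{\sinh2\pi Tt}\right)^{\gamma}\sum_nc_ne^{-(uE_n-P_n)t}=\int dm(\lambda)\,e^{-\lambda t}. \tag{13}$$

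The binomial expansion of the first factor shows that $dm\ge0$. For $T>0$ it has the weights $(2\pi T)^\gamma c_n(\gamma)_j/j!$ at

$$\lambda=uE_n-P_n+\pi T(\alpha+4j),\qquad j=0,1,\dots \tag{14}$$

At $T=0$ the first factor is $(2t)^{-\gamma}$, again the Laplace transform of a positive measure. Let $\lambda_0>0$ be the lower edge of $dm$. Doing the $t$-integral, we arrive at our central result:

$$\lim_{Q\to\infty}Q^{\eta}\,\partial_X\bar\rho(Q,X)\propto F'(X),\qquad F(X)=\int dm(\lambda)\,\frac{\lambda\cos\frac{\pi\eta}2-X\sin\frac{\pi\eta}2}{\lambda^2+X^2}. \tag{15}$$

If the integral for $F$ diverges, its integrand at $X=0$ is to be subtracted. *At every temperature the charge peak is, up to a constant background, a positive superposition of skewed Lorentzians. All are centered at $\omega=uq$, and all have the same skewness, fixed by $\alpha$ alone.*

Two identities follow from (15):

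$$F(-X)-F(X)=2X\sin\frac{\pi\eta}2\int\frac{dm}{\lambda^2+X^2},\qquad F'=-\int dm\,\frac{\sin\left[\frac{\pi\eta}2+2\arctan\frac X\lambda\right]}{\lambda^2+X^2}. \tag{16}$$

We also need the tails. By (ii), $W\simeq Ct^{-a}$ as $t\to0$, with $a=\gamma+h$. Karamata's Tauberian theorem gives $m([0,\lambda])\simeq C\lambda^a/\Gamma(1+a)$. Integration by parts then yields $\int dm\,(\lambda-iX)^{-2}\simeq C\Gamma(2-a)(-iX)^{a-2}$, so that

$$F'(X)\simeq C\,\Gamma(2-a)\,|X|^{a-2}\times\begin{cases}\cos\pi\gamma_\sigma,&X\to-\infty,\\ -\sin\pi(\gamma+\gamma_\sigma),&X\to+\infty.\end{cases} \tag{17}$$

For $\alpha<1$, the first identity in (16) makes the side $X<0$ the higher one, and by (17) $F$ falls off toward $-\infty$. So $F$ attains its highest value on that side. For $1<\alpha<2-2\gamma_\sigma$ the same argument applies to the side $X>0$. The second identity excludes stationary points with $|X|<\lambda_0\tan(\pi|\eta|/4)$. For $\alpha=1$ it shows that $X=0$ is the only stationary point.

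*For $\alpha<2-2\gamma_\sigma$ and every $T$, the line shape therefore has a highest point $X_*$, and*

$$\mathrm{sgn}\,X_*=\mathrm{sgn}(\alpha-1),\qquad |X_*|\ge\lambda_0\tan\frac{\pi|\alpha-1|}{8}. \tag{18}$$

Since $F$ is analytic and not constant, $F'$ changes sign at $X_*$. By (15), $\bar\rho$ then has a local maximum which tends to $X_*$ as $Q\to\infty$.

At $T=0$ we can be much more specific. Equation (8) gives $W\propto t^{\eta-1}\int dw\,e^{-\kappa Mt}$, so $\lambda_0=\kappa\Delta$. Put $p=1+\eta$, $\psi_M=\arctan(X/\kappa M)$ and $\varphi_M=\pi\eta/2+p\psi_M$. Then

$$F\propto\frac1\eta\int dw\,\frac{\cos[\eta(\frac\pi2+\psi_M)]}{(X^2+\kappa^2M^2)^{\eta/2}},\qquad F'\propto-\int dw\,\frac{\sin\varphi_M}{(X^2+\kappa^2M^2)^{p/2}}, \tag{19}$$

with $F$ again taken up to a constant. For $\alpha=1$ it becomes $-\frac12\int dw\ln(1+X^2/\kappa^2M^2)$.

Each term is a Lorentzian-broadened power law, similar to the Doniach-Šunjić line [11]. The Luttinger singularity has moved to the complex points $\omega=uq\pm i\kappa\Delta$. These continue to $u>1$ the real threshold $uq+\Delta\sqrt{1-u^2}$ known for $u<1$ [3,7]. For $K_\sigma=1$, $F$ scales as $\Delta^{(\alpha-1)/2}$, in agreement with the height estimated in Ref. [3].

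Let $\eta\ne0$. Since $|\varphi_M|<\pi$, a zero of $F'$ requires $\eta\varphi_M\le0$ for some $M$. Thus $\eta X<0$. Because $|\psi_M|$ is largest at $M=\Delta$, we also have $\eta\varphi_\Delta\le0$, that is,

$$p|\psi_\Delta|=\pi|\eta|/2+|\varphi_\Delta|,\qquad |\varphi_\Delta|<\pi/2 .$$

For $K_\sigma=1$ the one-soliton term must be balanced by the others. These have total weight $1-Z$ and larger denominators, and they obey $\mathrm{sgn}(\eta)\sin\varphi_M\le\sin(\pi|\eta|/2)$. Hence

$$Z\sin|\varphi_\Delta|\le(1-Z)\sin(\pi|\eta|/2).$$

For $Z\ge1/2$, concavity of the sine gives $|\varphi_\Delta|\le(Z^{-1}-1)\pi|\eta|/2$. Restoring the velocities, *the charge maximum at large $q$ lies at*

$$\boxed{\;\omega_{\max}=v_\rho q+\Delta\sqrt{\frac{v_\rho^2}{v_\sigma^2}-1}\;\tan\left(\zeta\,\frac\pi2\,\frac{\alpha-1}{3-\alpha}\right)\;} \tag{20}$$

*where $\zeta\ge1$ for all $K_\sigma$, and $1\le\zeta\le1/Z$ with spin-rotation invariance.* The angle in (20) is $\psi_\Delta$ and lies between $-\pi/2$ and $\pi/2$.

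With $Z=0.9218$, all multi-soliton states together change this angle by less than 8.5%. At $\alpha=0$, for example, the shift lies between $-0.64\,\kappa\Delta$ and $-0.57\,\kappa\Delta$. Its sign is opposite to that predicted in Ref. [3].

With the same $Z$, the maximum is unique for $\alpha\le3/2$. Indeed, every stationary point then has $|\varphi_\Delta|+|\psi_\Delta|<37^\circ$, and

$$F''\propto-\int dw\,\frac{\cos(\varphi_M+\psi_M)}{(X^2+\kappa^2M^2)^{(p+1)/2}}$$

is negative there because $Z\cos37^\circ>1-Z$.

Equation (9) provides two independent checks of (19). At $\alpha=0$ and large $q$ it gives $\rho_M\propto\sqrt{R_X-X}/R_X$, which peaks at $X=-\kappa M/\sqrt3$. At $\alpha=1$ it gives $\rho_M\propto\mathrm{arcosh}\{[X+(u-1)z_2]/R_X\}$ for all $q$. At large $q$ the $X$-dependence of this expression is $-\ln R_X$.

At $K_\sigma=1/2$ the widths (14) are explicit at all temperatures. The intermediate states in (4) consist of $n+1$ free fermions with momenta in $2\pi T(\mathbb Z+\frac14)$ and $n$ antifermions with momenta in $2\pi T(\mathbb Z-\frac14)$. Each has energy $\varepsilon(P)=\sqrt{P^2+\Delta^2}$. The vacuum energy for boundary phase $\phi$ is $-\int\frac{dk}{2\pi}\ln|1-e^{i\phi-\varepsilon(k)/T}|^2$. Here $\phi=\pi/2$ between the two operators and $\phi=\pi$ outside. Every particle adds $u\varepsilon(P)-P>0$ to $\lambda$, so the smallest allowed width is

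$$\lambda_{\min}=\pi\alpha T+u\int\frac{dk}{2\pi}\ln\left[1+\frac1{\cosh(\varepsilon(k)/T)}\right]+\min_{P\in2\pi T(\mathbb Z+1/4)}\left[u\varepsilon(P)-P\right]. \tag{21}$$

As $\lambda_0\ge\lambda_{\min}$, this makes (18) explicit. For $T\to0$, Eq. (21) tends to $\kappa\Delta$. For $\Delta\to0$ it gives $\pi T(\alpha+5u/8-1/2)$, the decay rate of the Luttinger correlation function with $\gamma_\sigma=1/16$.

We can now answer the question about large $\alpha$. The function $f_1\propto1/(1+e^{-\Omega/T})$ is nondecreasing. For $b>1$, so is $f_b$, since it is the convolution of $f_1$ with the positive function $f_{b-1}$. By (7), *for $\alpha\ge2$ the function $\rho_+$ is nondecreasing in $\omega$ at every momentum and temperature.* Together with (18), this shows that *the spin-rotation invariant model has a charge maximum at large momentum if and only if $\alpha<2$.* The peak thus outlasts the divergences, as Ref. [3] anticipated, but only up to this sharp limit. For $K_\sigma<1$ our argument leaves the interval $2-2\gamma_\sigma\le\alpha<2$ undecided.

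The shadow band behaves differently. For $q\to-\infty$ at fixed $X=\omega-u|q|$, we repeat (12) with $x\to-x$. This interchanges the exponents $\gamma$ and $\gamma+1/2$. For $0<\alpha<2-4\gamma_\sigma$ the estimates still hold and the $y$-integral is positive. At $T=0$ the remaining function is proportional to $e^{-i\pi(\gamma+1)/2}\,t^{-\gamma-1}\int dw\,e^{-\kappa Mt}$. The limiting slope is therefore proportional to

$$\int dw\,\frac{\cos[(1-\gamma)\psi_M-\pi\gamma/2]}{(X^2+\kappa^2M^2)^{(1-\gamma)/2}}>0 . \tag{22}$$

In this range the shadow band has no charge maximum at large momentum, so it is not a scaled copy of the main band.

Interchanging charge and spin and setting $\alpha=0$ carries these results over to a Mott insulator whose gapless spin mode is the faster one. The half-filled Hubbard chain has the opposite ordering of velocities [7] and is not covered.

For photoemission, Eqs. (15)–(22) apply when $v_\sigma|q|$ is large compared with $\Delta$ and $T$ but small compared with the bandwidth. Reference [3] proposed $\alpha\approx1$ for the blue bronze K$_{0.3}$MoO$_3$. At $\alpha=1$ the fast signal is symmetric and lies on the unshifted line $v_\rho q$ at every temperature. The gap enters only through its momentum-independent rounding. A fast branch which extrapolates to the Fermi level at $k_F$ is therefore no evidence against a spin gap.
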